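# Self-Sustained Bursting and Hysteresis below the Locking Threshold in a Ring of Phase Oscillators with Three-Body Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of $N$ phase oscillators with three-body interactions has been reported to lock completely, through a continuous transition, once the frequency heterogeneity $\Delta$ falls below $\Delta_c=2$. We prove that $\Delta_c$ marks only the existence of locked states, and we determine the number of stable levels and the finite-size threshold. On an interval around $\Delta_c$ that does not depend on $N$, the probability of locking from random phases is exponentially small and the order parameter stays bounded away from zero. The cause is a motif of six oscillators that bursts forever, whatever the rest of the ring does. The transition of a large ring is therefore hysteretic.

---

Oscillators with different natural frequencies can settle on a common rhythm, as in Josephson arrays and power grids [1]. Any such system raises two questions: does a stable locked state exist, and does the dynamics find it? The first is algebraic and can often be answered exactly. The second is usually left to simulation.

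For the nearest-neighbour Kuramoto model, existence is well understood on chains [2] and rings [3,4], and basins have been studied for identical oscillators [5,6]. Hysteresis is known to arise from inertia [7] and from global higher-order coupling [8]. Slipping orbits have also been found numerically beside locked states in short, asymmetrically coupled chains [9]. Liang *et al.* [10] studied a ring with three-body coupling and showed that its locked states are quantized and need a frequency range of at most $2$. From simulations they inferred a continuous "extreme" transition, with every oscillator locking immediately below $\Delta_c=2$. Ikeda [11] likewise observed locking right at the existence threshold in Kuramoto chains with hyperuniform frequencies.

In this Letter we prove that the two questions have different answers for the three-body ring. Our results are:

i) *Exact statics.* We count the stable quantized levels and find the limit law of the threshold at which the last one disappears.

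ii) *A self-sustained source of bursts.* Six suitably placed oscillators, all with $|\omega_i|<1$, can prevent locking for all time in a ring of any size.

iii) *Failure of locking below $\Delta_c$.* On an interval below $\Delta_c$ there are of order $N$ stable levels, yet their combined basin is exponentially small.

iv) *Hysteresis.* From random phases, the order parameter of Ref. [10] does not vanish at $\Delta_c$, and the bursts survive a sweep of $\Delta$ back below $\Delta_c$.

The model of Ref. [10], with unit coupling and indices modulo $N$, is

$$
\dot\theta_i=v_i=\omega_i+\sin x_i,\qquad x_i=(L\theta)_i, \tag{1}
$$

where $(Lf)_i=f_{i+1}-2f_i+f_{i-1}$. Hence

$$
\dot x=Lv,\qquad \sum_i x_i\in2\pi\mathbb Z. \tag{2}
$$

A *locked state* is an equilibrium of Eq. (2), so all $v_i$ equal one value $\Omega$. Its *level* is $n=\sum_i x_i/2\pi$, with $x_i\in(-\pi,\pi]$. "Stable" means linearly stable for Eq. (2). The ring *locks* if $v_i-v_j\to0$ for all $i,j$.

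Random frequencies are $\omega_i=\Delta\xi_i$, with $\xi_i$ independent and uniform on $(-\frac12,\frac12)$. Random phases are independent, uniform, and independent of the $\xi_i$. The homomorphism $\theta\mapsto L\theta$ maps the torus onto the subtorus in Eq. (2). For random phases, any $N-1$ of the $x_i(0)$ are therefore independent and uniform.

## Results

### Quantized synchronous states

Let $\Delta_N$ be the supremum of the values of $\Delta$ at which the sample $\xi$ has a stable locked state.

**Theorem 1.** *(a) For $0<\Delta<2$, the number of levels that carry a stable state, divided by $N$, converges in probability to*

$$
\frac1{\pi\Delta}\int_{1-\Delta}^1\arcsin u\,du>0 .
$$

*(b) In distribution,*

$$
N(\Delta_N-2)\to 2(E_1+E_2)-4U,
$$

*where $E_1,E_2$ are unit exponential variables, $U$ is uniform on $[0,1]$, and all three are independent.*

*(c) Let $b=1-\Delta/2>0$. For large $N$ and every sample, the ring locks from random phases with probability at least $\frac12(b/\pi)^N$.*

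*Proof.* A locked state needs $\Omega\in[\omega_{\max}-1,\omega_{\min}+1]$. The function $S(\Omega)=\sum_i\arcsin(\Omega-\omega_i)$ increases on this interval. Call its end values $S_-$ and $S_+$.

We first locate the stable levels, along the lines of Ref. [4]. Put $c_i=\cos x_i$. Since $-L$ is positive definite on $\{\sum_i y_i=0\}$, a state is stable exactly when $\sum_i c_iy_i^2$ is positive definite there. So every $2\pi n\in(S_-,S_+)$ gives a stable state, with all $c_i>0$.

Conversely, a state with all $c_i\ge0$ has $2\pi n\in[S_-,S_+]$. Suppose that a stable state has $c_k<0$. Testing the form on differences of coordinate vectors gives $c_i>|c_k|$ for $i\ne k$. Now test it on $y_i=1/c_i$ for $i\neq k$ and $y_k=-R$, where $R=\sum_{i\ne k}1/c_i$. This gives $|c_k|<1/R\le1/(N-1)$. Thus $x_k$ differs from $\arcsin(\Omega-\omega_k)$ by $2\arcsin|c_k|\le\pi/(N-1)$. Every stable level therefore satisfies

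$$
S_--\frac{\pi}{N-1}\le2\pi n\le S_++\frac{\pi}{N-1}. \tag{3}
$$

(a) The number of stable levels is $(S_+-S_-)/2\pi+O(1)$. By the law of large numbers, $S_\pm/N\to\pm\Delta^{-1}\int_{1-\Delta}^1\arcsin u\,du$.

(b) Put $D=2/(\xi_{\max}-\xi_{\min})$. No locked state exists for $\Delta>D$. The extremes of a uniform sample give $N(D-2)\to2(E_1+E_2)$.

Rescale the $\xi_i$ affinely to numbers $\eta_i$ with extremes $\pm1$. The other $N-2$ values are independent, uniform on $(-1,1)$, and independent of $D$. With $\lambda=\Delta/D\le1$,

$$
S_\pm=\pm\sum_i\arcsin\,[1-\lambda(1\pm\eta_i)] .
$$

The intervals $[S_-,S_+]$ are nested and shrink to $S_0=-\sum_i\arcsin\eta_i$ as $\lambda\uparrow1$.

Fix $s>0$ and take $\lambda=1-s/N$. Each summand of $S_+-S_0$ lies between $0$ and $O(N^{-1/2})$. Each of the $N-2$ random summands has mean

$$
\frac1{2\lambda}\int_{2\lambda-1}^1\arcsin u\,du=\frac{\pi s}{2N}\,(1+o(1)).
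$$

The variance of the sum is thus $O(N^{-1/2})$. The same holds for $S_0-S_-$, so $S_\pm-S_0\to\pm\pi s/2$ in probability.

Modulo $2\pi$, $S_0$ becomes uniform, because its random summands are independent with a common density. Hence both $(S_-,S_+)$ and the interval in Eq. (3) meet $2\pi\mathbb Z$ with probability tending to $\min(s/2,1)$. By nesting, $N(1-\Delta_N/D)\to2U$. This quantity depends only on the $\eta_i$, so it is independent of $D$, and (b) follows.

(c) We use the maximum principle as in Ref. [11]. Suppose that initially $\cos x_i>0$ and $|v_i|<b$ for all $i$. Since $\dot v_i=\cos x_i\,(Lv)_i$, the quantity $\max_i|v_i|$ cannot increase while all cosines are positive. This keeps the cosines bounded away from zero. Then

$$
\frac d{dt}\sum_i(v_{i+1}-v_i)^2=-2\sum_i\cos x_i\,(Lv)_i^2
$$

forces exponential convergence to a locked state.

The initial conditions hold if each $x_i$ lies in a suitable open arc of length $2b$. The first $N-1$ do so with probability $(b/\pi)^{N-1}$. Given this, the Fourier coefficients of the law of $x_N$ have modulus $|\sin(kb)/(kb)|^{N-1}$. Their sum over $k\neq0$ tends to zero, so $x_N$ lies in its arc with probability at least $b/2\pi$ for large $N$. ∎

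### Desynchronous states

Label six consecutive oscillators $0,\dots,5$ and put

$$
(\sigma_0,\dots,\sigma_5)=(1,-1,1,1,1,1).
$$

**Theorem 2.** *There are absolute constants $\varepsilon\in(0,1)$, $\gamma>0$ and $t_*$ with the following property. Let $N\ge6$. Suppose that*

$$
|\omega_i-\sigma_i|\le\varepsilon\quad(0\le i\le5),\qquad (L\omega)_3\le0,\qquad (L\omega)_4\le0, \tag{4}
$$

*and that $x_3(0),x_4(0)\in[0,\pi/2]$ modulo $2\pi$. Then, whatever the other frequencies and initial conditions,*

$$
\frac1t\int_0^t(v_2-v_1)\,dt'\ge\gamma\qquad\text{for all }t\ge t_*. \tag{5}
$$

*Moreover, $x_1$ winds around the circle forever. The frequencies may depend continuously on time, provided that Eq. (4) always holds.*

Sites 3 and 4 act as a reservoir. It drains only algebraically, which is slow enough to force sites 1 and 2 to burst, and every burst refills it.

*Proof.* Put $u_i=x_i+\sigma_i\pi/2$ and $h_i=1-\cos u_i\in[0,2]$. Then $v_i=(\omega_i-\sigma_i)+\sigma_ih_i$, and Eq. (2) gives

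$$
\begin{aligned}
\dot u_1&=h_0+2h_1+h_2+e_1,\\
\dot u_2&=-h_1-2h_2+h_3+e_2,\\
\dot u_3&=h_2-2h_3+h_4+e_3,\\
\dot u_4&=h_3-2h_4+h_5+e_4 .
\end{aligned} \tag{6}
$$

Here $e=L(\omega-\sigma)$, so $|e_i|\le4\varepsilon$ and $e_3,e_4\le0$. The rest of the ring enters only through $h_0$ and $h_5$.

A *reference solution* is a Lipschitz solution of Eq. (6) with $e=0$ and arbitrary measurable inputs $h_0(t),h_5(t)\in[0,2]$. We define

$$
\psi=3u_1+u_2,
$$

and call a time at which $\cos\psi=-1$ a *burst*.

*Step 1: barriers.* For $j=3,4$,

$$
-2(1-\cos u_j)+e_j\le\dot u_j\le4-2(1-\cos u_j)+e_j .
$$

By scalar comparison, the bound $u_j\le\pi$ persists for true and reference solutions. The bound $u_j\ge0$ persists for reference solutions. The same barrier is used for identical oscillators in Ref. [6].

*Step 2: a burst refills the reservoir.* We claim that there is a $\rho\in(0,\frac12]$ such that every reference solution with $u_3(0),u_4(0)\in[0,\pi]$ and a burst at time $0$ satisfies

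$$
u_3(1)\ge2\rho,\qquad u_4(1)\ge2\rho,\qquad \int_0^1(h_1+h_2)\,dt\ge2\rho. \tag{7}
$$

We may take $u_1(0),u_2(0)\in[0,2\pi]$. These solutions are uniformly Lipschitz on $[0,1]$. They are also closed under uniform limits, because the inputs enter linearly and have weak-$*$ convergent subsequences with values in $[0,2]$. They therefore form a compact set, on which the three quantities in Eq. (7) are continuous. It suffices to show that each is positive.

The integral is positive, because $h_1=h_2=0$ would imply $\cos\psi=1$.

Since $1-\cos u\le u$ for $u\ge0$,

$$
\frac d{dt}(e^{2t}u_3)\ge e^{2t}h_2,\qquad \frac d{dt}(e^{2t}u_4)\ge e^{2t}h_3 .
$$

If $u_3(1)=0$, the first inequality forces $u_3\equiv0$ and $h_2\equiv0$ on $[0,1]$. Then $u_2$ is constant, and the second line of Eq. (6) gives $h_1\equiv0$. This contradicts the positivity of the integral. So $u_3(1)>0$ and $h_3\not\equiv0$, and the second inequality gives $u_4(1)>0$.

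*Step 3: the reservoir forces a burst.* Put $t_0=\cot(\rho/2)>3$ and $T=e^{12}t_0$. We claim that every reference solution with $u_3(0),u_4(0)\in[\rho,\pi]$ has a burst in $[0,T]$.

Let $m=\min(u_3,u_4)$. Since $1-\cos u$ increases on $[0,\pi]$, Eq. (6) gives $\dot m\ge-(1-\cos m)$ almost everywhere. Hence $\cot(m/2)\le t+t_0$. With $s=t+t_0$,

$$
h_3\ge\frac2{1+s^2}\ge\frac{9}{5s^2}. \tag{8}
$$

The first two lines of Eq. (6) give

$$
\dot\psi=3h_0+5h_1+h_2+h_3 .
$$

From $|\sin(\psi/2)|\le3|\sin(u_1/2)|+|\sin(u_2/2)|$ and the Cauchy–Schwarz inequality,

$$
1-\cos\psi\le\big(3\sqrt{h_1}+\sqrt{h_2}\big)^2\le\tfrac{14}5(5h_1+h_2).
$$

Therefore, for any inputs,

$$
\dot\psi\ge\tfrac5{14}(1-\cos\psi)+h_3. \tag{9}
$$

Suppose that there is no burst in $[0,T]$. Then $Y=\tan(\psi/2)$ is finite there, and Eqs. (8) and (9) give

$$
\dot Y\ge\frac5{14}Y^2+\frac9{10s^2}.
$$

The variable $Z=\frac5{14}sY+\frac12$ then obeys

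$$
\frac{dZ}{d\ln s}\ge Z^2-\frac14+\frac9{28}=Z^2+\frac1{14}.
$$

The inequality $\frac9{28}>\frac14$ used here is Kneser's oscillation condition [12]. It follows that $\arctan(\sqrt{14}\,Z)$ grows at rate at least $1/\sqrt{14}$ in $\ln s$. Its total increase is less than $\pi$, so

$$
\ln\frac{T+t_0}{t_0}<\pi\sqrt{14}<12 .
$$

This contradicts the choice of $T$.

*Step 4: the cycle survives the perturbation.* Set

$$
\gamma=\frac{\rho}{2(T+1)},\qquad \varepsilon=\gamma e^{-4(T+1)},\qquad t_*=4(T+1).
$$

Suppose that the true solution has $u_3,u_4\in[\rho,\pi]$ at some time, which we take as the origin. By hypothesis this holds initially. Let $u^*$ be the reference solution with the same starting point, driven by the true functions $h_0(t)$ and $h_5(t)$.

The right side of Eq. (6) is $4$-Lipschitz in $(u_1,\dots,u_4)$ for the maximum norm. Gronwall's inequality gives

$$
\|u(t)-u^*(t)\|_\infty\le\varepsilon(e^{4t}-1)\le\gamma-\varepsilon,\qquad 0\le t\le T+1. \tag{10}
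$$

By Step 3, $u^*$ has a burst at some time $\tau\le T$. By Steps 1 and 2, $u_3^*,u_4^*\ge2\rho$ at time $\tau+1$. Equation (10) and Step 1 then put the true $u_3,u_4$ back in $[\rho,\pi]$ at time $\tau+1$.

The argument can now be repeated indefinitely. It divides time into cycles whose lengths lie between $1$ and $T+1$.

Within a cycle, Eq. (10) gives

$$
v_2-v_1\ge h_1+h_2-2\varepsilon\ge h_1^*+h_2^*-2\gamma .
$$

By Eq. (7), a complete cycle contributes at least $2\rho-2\gamma(T+1)=\rho$ to the integral of $v_2-v_1$. An incomplete cycle contributes at least $-\rho$. Thus

$$
\int_0^t(v_2-v_1)\,dt'\ge\rho\Big(\frac t{T+1}-2\Big),
$$

which gives Eq. (5) for $t\ge t_*$.

Finally, $\dot x_1=(v_2-v_1)+(v_0-v_1)\ge(v_2-v_1)-2\varepsilon$. Since $\gamma>2\varepsilon$, the angle $x_1$ grows without bound. ∎

On each turn of $x_1$, the velocity $v_1=\omega_1+\sin x_1$ sweeps its whole range. Equation (4) allows all six oscillators to be passive in the sense of Ref. [10], that is, $|\omega_i|<1$. Permanent bursting therefore needs no active oscillator.

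Nor does it need a large ring. For any $N\ge6$, take $\omega=(a,-a,a,a,a,a,0,\dots,0)$ with $1-\varepsilon<a<1$. Then

$$
\begin{aligned}
S_+&\ge\tfrac\pi2+5\arcsin(1-2a)>-2\pi,\\
S_-&\le\arcsin(2a-1)-\tfrac{5\pi}2<-2\pi .
\end{aligned}
$$

So the level $n=-1$ is stable, while Theorem 2 provides an open set of initial phases that never lock. Both properties hold on the nearby open set of frequency vectors with $(L\omega)_3,(L\omega)_4<0$.

### Synchronization transition

Reference [10] characterizes the transition by

$$
F_i=\frac1t\int_0^tv_i^2\,dt',\qquad \langle F\rangle=\frac1N\sum_iF_i,\qquad \mathrm{IPR}=\frac{\sum_iF_i^2}{(\sum_iF_i)^2}.
$$

There $\langle F\rangle$ serves as the order parameter and the inverse participation ratio as the susceptibility.

**Theorem 3.** *There is an absolute constant $c>0$ such that the following holds for random frequencies and phases, all $N\ge6$, and all $\Delta\in[2-\varepsilon,2+\varepsilon]$.*

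*(a) The ring locks with probability at most $e^{-cN}$.*

*(b) With probability at least $1-e^{-cN}$, at least $cN$ of the angles $x_i$ wind forever, and for all $t\ge t_*$,*

$$
\langle F\rangle\ge c,\qquad \mathrm{IPR}\le\frac1{cN}.
$$

*(c) With probability tending to one as $N\to\infty$, every arc of oscillators that share a long-time mean frequency has length at most $c^{-1}\ln N$.*

*All three statements remain true if $\Delta$ varies continuously in time, in any manner, within $[2-\varepsilon,2+\varepsilon]$.*

*Proof.* Choose $M=\lfloor N/6\rfloor\ge N/12$ consecutive disjoint blocks of six sites. Call a block *good* if, in its own labels,

$$
\sigma_i\xi_i\ge\tfrac12-\tfrac\varepsilon4\ \ (0\le i\le5),\qquad (L\xi)_3,(L\xi)_4\le0,\qquad x_3(0),x_4(0)\in[0,\tfrac\pi2].
$$

A good block satisfies Eq. (4) for every $\Delta$ in the interval, because $(2-\varepsilon)(\frac12-\frac\varepsilon4)\ge1-\varepsilon$ and $(2+\varepsilon)/2\le1+\varepsilon$.

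The conditions on $L\xi$ hold if $\xi_3,\xi_4$ lie in the top third of their allowed range and $\xi_2,\xi_5$ lie in the bottom third. So a block is good with a fixed probability

$$
p\ge(\varepsilon/4)^6\,3^{-4}\,4^{-2}>0 .
$$

The blocks involve fewer than $N$ of the $x_i(0)$, so they are independent.

By Theorem 2, one good block prevents locking. There is none with probability $(1-p)^M$, which proves (a).

By Chernoff's bound, at least $pM/2$ blocks are good, except with probability $e^{-pM/8}$. In each good block $x_1$ winds forever, and Eq. (5) with Jensen's inequality gives $F_1+F_2\ge\gamma^2/2$. Hence $\langle F\rangle\ge p\gamma^2/48$. Also $F_i\le(1+\Delta/2)^2<7$, so $\mathrm{IPR}\le7/(N\langle F\rangle)$. This proves (b).

An arc with a common mean frequency contains no good block, by Eq. (5). The probability that some $k$ consecutive blocks all fail to be good is at most $M(1-p)^k$. Taking $k=\lceil2p^{-1}\ln N\rceil$ proves (c). ∎

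Theorems 1 and 3 give the following picture for a large ring.

For $2-\varepsilon\le\Delta<2$, there are of order $N$ stable levels. Nevertheless, the probability of locking lies between two exponentials in $N$. By Markov's inequality, the basin is also exponentially small for all but an exponentially small fraction of individual frequency samples.

Because the intervals $(S_-,S_+)$ are nested, a continuous branch of stable locked states extends from small $\Delta$ up to $2+O(1/N)$. On this branch,

$$
\langle F\rangle=\Omega^2\le\big(1-\Delta/2+O(1/N)\big)^2,
$$

which vanishes as $N\to\infty$ and $\Delta\uparrow2$.

By contrast, a ring started from random phases at $\Delta=2+\varepsilon$ and swept down to $2-\varepsilon$ keeps $\langle F\rangle\ge c$ with high probability, however slow the sweep. The two branches coexist and are separated by a gap at $\Delta_c$. Moreover, $N\cdot\mathrm{IPR}$ stays bounded across $\Delta_c$, so any peak there does not diverge with $N$.

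### Other distributions and pairwise chains

Adding a constant to all frequencies changes neither Eq. (2) nor $v_2-v_1$. The block argument therefore gives exponentially small locking probability for any independent, identically distributed frequencies whose density is positive on an interval of length $2-\varepsilon$.

Theorem 2 uses only four lines of Eq. (2), so it also applies to pairwise coupling. Consider an open Kuramoto chain $\varphi_0,\dots,\varphi_N$ with unit coupling and natural frequencies $\omega_{i+1}-\omega_i$. Here $\omega_1,\dots,\omega_N$ are random as above and $\omega_0=\omega_{N+1}=0$. The differences $x_i=\varphi_i-\varphi_{i-1}$ obey $\dot x=Lv$ with $v_0=v_{N+1}=0$. The stable locked state $x_i=-\arcsin\omega_i$ exists for every $\Delta<2$. For $\Delta\ge2-\varepsilon$ it is reached from random phases with probability at most $e^{-cN}$. The two thresholds thus differ for this hyperuniform chain as well. The particular block ensembles of Ref. [11] do not contain our motif, and the argument does not cover them.

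## Conclusions

We have shown that $\Delta_c=2$ is the threshold for the existence of quantized locked states, with an explicit correction of order $1/N$. It is not the threshold at which a large ring locks. Rare six-site motifs sustain their own bursts below $\Delta_c$, make locking exponentially unlikely, and keep the order parameter positive across $\Delta_c$. This differs from the classical obstruction in random chains [2], where frequency fluctuations prevent a locked state from existing at all.

The constants $\varepsilon$ and $c$ come from a compactness argument and crude estimates. They are very small, and we give no numerical values. Our theorems are therefore compatible with the simulations of Ref. [10] at $N=256$, although they rule out a continuous transition at $\Delta_c$ as $N\to\infty$. Two questions remain open: how far below $2$ the failure of locking extends, and whether an arbitrarily large ring locks from random phases at any fixed $\Delta>0$.

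## Methods

All results are analytical. No simulations were performed.

## Data and code availability

No data or code were generated.
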